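\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\W{\mathcal W}
\newcommand\E{\mathcal E}
\newcommand\Hb{\mathcal H}
\newcommand\Lb{\mathcal L}
\newcommand\Sp[1]{\langle #1\rangle}
\DeclareMathOperator\Index{Index}

\title{A Short Proof of the Structure and Index Theorems\\ for the C$^*$-Algebra of Wiener--Hopf Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alldridge and Johansen constructed a composition series for the Wiener--Hopf algebra of a convex cone, and identified its index maps with indices of Fredholm families. They assumed that the faces of the dual cone of each fixed dimension form a compact set. We give a short proof which uses no groupoids, and which needs only the compactness of the set of all faces. A splitting lemma for convergent sequences determines the limits of translates of the cone. The subquotients are then computed by a partial Fourier transform, before compressing to the cone. We also determine the topology of the spectrum and, under the original hypothesis, the least length of a solving series.
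\end{abstract}

\section{Introduction}

\subsection{The Half-Line}

Convolutions by integrable functions, compressed to $L^2(0,\infty)$, generate an extension of $C_0(\R)$ by the compact operators $\K$. The connecting map of this extension computes the Fredholm index \cite{GK}. The two pieces of the extension reflect a geometric fact: a non-empty limit of translates of a half-line is either a half-line or the whole line. In several variables, the faces of the dual cone index the possible limits.

\subsection{Convex Cones}

Let $X$ be a Euclidean space of dimension $n\ge1$, with inner product $(x:y)$. Let $\Omega\subset X$ be a closed convex cone which has interior points and contains no line. The Wiener--Hopf algebra $\W$ is the C$^*$-algebra on $L^2(\Omega)$ generated by the operators
\[
W_fh(u)=\int_\Omega f(u-v)h(v)\,dv,\qquad f\in L^1(X).
\]
For a convex cone $F$, write $F^*$ for its dual cone, $\Sp F$ for its span, and $p_F$ for the orthogonal projection onto $\Sp F$. Put $F^\circledast=F^*\cap\Sp F$, so that $F^*=F^\circledast+F^\perp$.

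Let $P$ be the set of non-empty faces of $\Omega^*$, with the Fell topology, and let $0=n_0<\dots<n_d=n$ be their dimensions. Put
\[
P_j=\{F\in P\mid\dim F=n_{d-j}\},\qquad \Sigma_j=\{(F,y)\in P_j\times X\mid y\in F^\perp\}.
\]
The \emph{symbol} of $W_f$ at $(F,y)\in\Sigma_j$ is the following operator on $L^2(F^\circledast)$:
\begin{equation}\label{symbol}
L^{F,y}(W_f)h(u)=\int_{F^\circledast}\int_{F^\perp}f(u-v+z)\,e^{-2\pi i(y:z)}\,h(v)\,dz\,dv .
\end{equation}

We identify a continuous field $\E$ of Hilbert spaces with the Hilbert module of its sections vanishing at infinity. Its adjointable and compact operators are denoted by $\Lb(\E)$ and $\K(\E)$. A \emph{solving series of length $l$} is a composition series with $l+1$ subquotients, each of the form $C_0(M)\otimes\K(H)$ with $M$ locally compact Hausdorff. A C$^*$-algebra which has such a series is \emph{solvable} \cite{Dy1}.

\begin{thm}\label{main}
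Assume that $P$ is compact. Then $\Sigma_j$ is a vector bundle over the locally compact space $P_j$, and the spaces $L^2(F^\circledast)$ form a continuous field $\E_j$ over $\Sigma_j$. Formula \eqref{symbol} defines $*$-homomorphisms $\sigma_j=(L^{F,y}):\W\to\Lb(\E_j)$. The ideals $I_j=\bigcap_{i\ge j}\ker\sigma_i$ satisfy
\[
0=I_0\subset I_1\subset\dots\subset I_{d+1}=\W,
\]
and $\sigma_j$ induces an isomorphism
\[
I_{j+1}/I_j\cong\K(\E_j)\cong
\begin{cases}C_0(\Sigma_j)\otimes\K,&j<d,\\ C_0(\Sigma_d)=C_0(X),&j=d.\end{cases}
\]
In particular, $\W$ has a solving series of length $d$ and is of type I, and the $L^{F,y}$ identify its spectrum with the set $\Sigma=\bigcup_j\Sigma_j$.
\end{thm}

For $1\le j\le d$, the extension $0\to I_j/I_{j-1}\to I_{j+1}/I_{j-1}\to I_{j+1}/I_j\to0$ therefore has a connecting map $\partial_j:K^1_c(\Sigma_j)\to K^0_c(\Sigma_{j-1})$.

\begin{thm}\label{index}
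Assume that $P$ is compact. Let $a$ be an $N\times N$ matrix over the unitisation of $\W$ which is invertible modulo $M_N(I_j)$. Then $\sigma_{j-1}(a)$ is a Fredholm family on $\E_{j-1}^N$. Every class in $K^1_c(\Sigma_j)$ equals $[\sigma_j(a)]$ for such a matrix $a\in1+M_N(I_{j+1})$, and for every such representative,
\[
\partial_j[\sigma_j(a)]=\Index_{\Sigma_{j-1}}\sigma_{j-1}(a).
\]
\end{thm}

When every $P_j$ is compact, these are the main results of Alldridge and Johansen \cite{AJ1}. (The topological index formula announced there is proved in the sequel \cite{AJ2}, and we do not treat it.) Our hypothesis is strictly weaker; see Remark \ref{sharp}.

Composition series had been found earlier by Muhly and Renault \cite{MR} for polyhedral and symmetric cones, by Upmeier \cite{Up} in the setting of bounded symmetric domains, and by Dynin \cite{Dy2} under a tangibility condition. The groupoid model of $\W$ was introduced in \cite{MR} and extended by Nica \cite{Ni}, Hilgert and Neeb \cite{HN}, and Renault and Sundar \cite{RS}. Sundar \cite{Su} has since given another description of the compactification for symmetric cones. In the generality of \cite{AJ1}, we know of no proof other than the original one.

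That proof starts from the groupoid model and its Haar system, and determines the unit space by a descent through unbounded sequences. It then uses the equivalence theorem for groupoids, and constructs bi-Lipschitz maps with controlled Jacobians between nearby cones $F^\circledast$. Two observations replace these steps.
\begin{enumerate}
\item Compactness of $P$ allows one to split convergent sequences in $\Omega^*$. Consequently, the support function of a limit of translates of $-\Omega$ is additive, and this identifies the limit at once.
\item Before compression to the cone, the symbols act on $L^2(\Sp F)$, and these spaces are trivialised by orthonormal frames. The cones enter only through the projections $1_{F^\circledast}$, so they never have to be mapped onto one another.
\end{enumerate}
Apart from basic convexity and C$^*$-algebra theory, the two proofs use Wijsman's theorem on support functions, two textbook facts on crossed products by $\R^n$, Kasparov's stabilisation theorem, and the usual formula for a connecting map. Each is stated where it is needed. No result of \cite{AJ1} is used, nor is the groupoid model.

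Section \ref{supplement} is a supplement. It corrects two side statements in the arXiv version of \cite{AJ1}, on the topology of $\Sigma$ and on the minimality of the length $d$.

\section{The Structure of the Wiener--Hopf Algebra}

\subsection{The Wiener--Hopf Crossed Product}

The closed subsets of $X$ form a compact metrisable space in the Fell topology, and $X$ acts continuously on it by translation. Here $A_k\to A$ means that every point of $A$ is a limit of points $a_k\in A_k$, and that all cluster points of sequences $a_k\in A_k$ lie in $A$.

Let $Z$ be the set of non-empty limits of sequences $x_k-\Omega$, $x_k\in X$. It is a locally compact $X$-space, and $Z\cup\{\varnothing\}$ is compact. Every $A\in Z$ is convex and satisfies $A-\Omega=A$, so it has interior points. Let $q$ be the indicator function of the compact set $\{A\in Z\mid0\in A\}$. This set is the Wiener--Hopf compactification of $\Omega$.

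For a locally compact $X$-space $Y$, let $\lambda_x$ denote the canonical unitary multipliers of $C_0(Y)\rtimes X$, so that $\lambda_x\phi\lambda_x^*=\phi(\,\cdot-x)$. Put $\lambda(f)=\int f(x)\lambda_x\,dx$. The elements $\phi\lambda(f)$, with $\phi\in C_0(Y)$ and $f\in L^1(X)$, are total in the crossed product. We use the following facts \cite[Prop.~3.19, Th.~7.13]{Wi}; the second holds because $X$ is amenable.
\begin{itemize}
\item[(C1)] If $U\subset Y$ is open and invariant, then $C_0(U)\rtimes X$ is an ideal of $C_0(Y)\rtimes X$, with quotient $C_0(Y\setminus U)\rtimes X$.
\item[(C2)] For $A\in Y$, let $\rho_A$ be the representation on $L^2(X)$ in which $\lambda_x$ translates by $x$ and $\phi$ multiplies by $u\mapsto\phi(A+u)$. If $S+X$ is dense in $Y$, then the $\rho_A$, $A\in S$, are jointly faithful.
\end{itemize}

Let $B=C_0(Z)\rtimes X$, acting in its universal representation. The function $q$ is a decreasing limit of functions in $C_c(Z)$, so it defines a projection in $B^{**}$. We extend all representations of $B$ normally to $B^{**}$. For a set $S$ of operators, $[S]$ denotes its closed linear span.

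\begin{prop}\label{corner}
We have $BqB\subset B$. The space $[qBq]$ is a C$^*$-algebra, and $\rho_{-\Omega}$ maps it isomorphically onto $\W$, sending $q\lambda(f)q$ to $W_f$.
\end{prop}

We need one lemma.

\begin{lem}\label{indicator}
The function $q$ is continuous at every $A\in Z$ with $0\notin\partial A$. The functions $q_g(A)=\int_Ag$, $g\in L^1(X)$, belong to $C_0(Z)$, and their finite products are total in $C_0(Z)$.
\end{lem}

\begin{proof}
Let $A_k\to A$. If $0\notin A$, then eventually $0\notin A_k$. If $0$ is interior to $A$, choose $e\in A$ interior to $\Omega$, and $e_k\in A_k$ with $e_k\to e$. Eventually $e_k\in\Omega$, and then $0\in A_k-\Omega=A_k$. This proves the first claim.

By translation, $1_{A_k}\to1_A$ outside the null set $\partial A$. This also holds if $A=\varnothing$, so $q_g\in C_0(Z)$ by dominated convergence. The elements of $Z$ are closed convex sets with interior points. Hence the $q_g$ separate them and have no common zero, and the Stone--Weierstrass theorem applies.
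\end{proof}

\begin{proof}[Proof of Proposition \ref{corner}]
Put $q^x=\lambda_xq\lambda_x^*$. This is the function $A\mapsto1_A(x)$, so $\int g(x)q^x\,dx=q_g$ by Fubini's theorem. For $m\ge1$, define a contraction $\Phi_m:L^1(X^{m+1})\to B^{**}$ by the weak integral
\[
\Phi_m(k)=\int k(x_1,\dots,x_m,x)\,q^{x_1}\cdots q^{x_m}\lambda_x\,dx_1\cdots dx_m\,dx .
\]
We evaluate it on two families of functions:
\begin{align*}
g_1(x_1)\cdots g_m(x_m)f(x)&\longmapsto q_{g_1}\cdots q_{g_m}\lambda(f),\\
f_0(x_1)f_1(x_2-x_1)\cdots f_m(x-x_m)&\longmapsto\lambda(f_0)\,q\,\lambda(f_1)\,q\cdots q\,\lambda(f_m).
\end{align*}
Each family is total in $L^1(X^{m+1})$, so their images have the same closed span. Letting $m$ vary and using Lemma \ref{indicator}, we obtain
\[
B=\bigl[\lambda(f_0)\,q\,\lambda(f_1)\,q\cdots q\,\lambda(f_m)\bigm|m\ge1,\ f_i\in L^1(X)\bigr].
\]
Thus $BqB\subset B$, and $[qBq]$ is the closed span of the products of two or more elements $q\lambda(f)q$. This is the whole C$^*$-algebra generated by these elements, because products are total in any C$^*$-algebra.

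The representation $\rho=\rho_{-\Omega}$ sends $q$ to $1_\Omega$, and hence $q\lambda(f)q$ to $W_f$. It is faithful on $B$ by (C2). If $T\in[qBq]$ and $\rho(T)=0$, then $BTB\subset B\cap\ker\rho=0$, so $T=0$.
\end{proof}

From now on we identify $\W$ with $[qBq]$.

\begin{rem}
Smoothing indicator functions and applying Stone--Weierstrass is the idea of \cite{MR}. For the convergence of indicators, compare \cite{Ni,HN} and \cite[Th.~4.3]{RS}. Proposition \ref{corner} is a concrete form of the Morita equivalence between $\W$ and a crossed product, which is known through groupoids \cite[\S2.1]{AJ1}, \cite[\S6]{RS}.
\end{rem}

\subsection{Limits of Translates of the Cone}

\emph{From now on, $P$ is assumed to be compact.} For the quarter plane, $Z$ consists of quadrants, two families of half-planes, and the plane, so there is one orbit for each face. The general picture is the same.

\begin{thm}\label{limits}
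\begin{enumerate}
\item[\rm(i)] The elements of $Z$ are exactly the sets $x-F^*$ with $F\in P$ and $x\in\Sp F$. The pair $(F,x)$ is determined by the set.
\item[\rm(ii)] Each $P_j$ is locally compact, and $F\mapsto p_F$ is continuous on it. Put $Z_j=\{x-F^*\mid F\in P_j,\ x\in\Sp F\}$. Then $U_j=\bigcup_{i<j}Z_i$ is open and invariant in $Z$, and $(F,x)\mapsto x-F^*$ is a homeomorphism from $\{(F,x)\in P_j\times X\mid x\in\Sp F\}$ onto $Z_j$.
\end{enumerate}
\end{thm}

Recall that a face of $\Omega^*$ is a convex subcone $F$ such that $\xi,\eta\in\Omega^*$ and $\xi+\eta\in F$ imply $\xi,\eta\in F$. Faces are closed. The relative boundary of a face is the union of the faces properly contained in it, and these have smaller dimension \cite[\S18]{Ro}.

A non-empty closed convex set $A$ is determined by its support function $h_A(\xi)=\sup_{a\in A}(a:\xi)$. For a closed convex cone $F$,
\begin{equation}\label{support}
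h_{x-F^*}(\xi)=(x:\xi)\quad\text{if }\xi\in F,\qquad h_{x-F^*}(\xi)=\infty\quad\text{otherwise.}
\end{equation}
We use Wijsman's theorem in the following form \cite[Cor.~11.35]{RW}.
\begin{itemize}
\item[(W)] Let $A_k\to A$ be non-empty closed convex sets, and let $\xi\in X$. Then $h_A(\xi)\le\liminf h_{A_k}(\xi_k)$ whenever $\xi_k\to\xi$, and $h_{A_k}(\xi_k)\to h_A(\xi)$ for at least one such sequence. If the sets are cones, then $A_k^*\to A^*$.
\end{itemize}

The main step is the following splitting lemma.

\begin{lem}\label{split}
Let $\xi,\eta,\zeta_k\in\Omega^*$ with $\zeta_k\to\xi+\eta$. Then, along a subsequence, $\zeta_k=\xi_k+\eta_k$ with $\xi_k,\eta_k\in\Omega^*$, $\xi_k\to\xi$ and $\eta_k\to\eta$.
\end{lem}

\begin{proof}
Suppose that each $\zeta_k$ lies in a face $F_k$ of dimension at most $m$, and argue by induction on $m$. If $m=0$, then $\zeta_k=\xi=\eta=0$, since $\Omega^*$ contains no line.

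Let $m>0$. By compactness, we may assume that $F_k\to F\in P$. The face $F$ contains $\xi+\eta$, and hence $\xi$. Choose $\xi_k'\in F_k$ with $\xi_k'\to\xi$, and let $t_k$ be the largest number in $[0,1]$ for which
\[
\zeta_k'=\zeta_k-t_k\xi_k'\in F_k .
\]
If $t_k=1$ infinitely often, then $\zeta_k=\xi_k'+\zeta_k'$ is the required splitting. Otherwise, we may assume that $t_k<1$ and $t_k\to t$. Then $\zeta_k'$ lies on the relative boundary of $F_k$, hence in a face of dimension less than $m$, and $\zeta_k'\to(1-t)\xi+\eta$. Split $\zeta_k'$ by the inductive hypothesis, and add $t_k\xi_k'$ to the first summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits} (i)]
Let $A=\lim(x_k-\Omega)\in Z$ and $h=h_A$. The convex cone $F=\{h<\infty\}$ lies in $\Omega^*$, because $A-\Omega=A$. Let $\xi,\eta\in\Omega^*$ with $\xi+\eta\in F$. By (W) and \eqref{support}, there are $\zeta_k\in\Omega^*$ with $\zeta_k\to\xi+\eta$ and $(x_k:\zeta_k)\to h(\xi+\eta)$. Split $\zeta_k$ by Lemma \ref{split}. Along the resulting subsequence, (W) gives
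\[
h(\xi)+h(\eta)\le\liminf(x_k:\xi_k)+\liminf(x_k:\eta_k)\le h(\xi+\eta).
\]
Hence $\xi,\eta\in F$, so $F$ is a face. Since $h$ is sublinear, the inequality also shows that $h$ is additive on $F$. Thus $h|_F=(x:\cdot\,)$ for some $x\in\Sp F$, and $A=x-F^*$ by \eqref{support}. The same formula gives uniqueness.

For the converse, it suffices to show that $-F^*$ lies in the orbit closure of $-G^*$ whenever $F\subsetneq G$ are faces; one then takes $G=\Omega^*$. A hyperplane in $\Sp G$ supporting $G$ at a relative interior point of $F$ yields $w\in G^*$ with $F\subset G_1=G\cap w^\perp\subsetneq G$. As $k\to\infty$, the sets $kw-G^*$ increase, so they converge to the closure of $\R_{\ge0}w-G^*$. By the bipolar theorem, this closure is $-G_1^*$. Now replace $G$ by the face $G_1$, and repeat until $F$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits} (ii)]
Let $F_k\to F$ in $P$. Choose a basis of $\Sp F$ inside $F$, and approximate it by vectors of $F_k$. This shows that $\dim F\le\liminf\dim F_k$, and that $p_{F_k}\to p_F$ if all the dimensions agree. In particular, $P_j$ is locally closed in $P$, and so locally compact. The map $(F,x)\mapsto x-F^*$ is continuous by (W).

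Now suppose instead that $x_k-F_k^*\to x-F^*$, with $x_k\in\Sp{F_k}$ and $x\in\Sp F$. By (W) and \eqref{support}, each point of $F$ is a limit of points of $F_k$. So every cluster point $E\in P$ of $(F_k)$ contains $F$. It follows that $\dim F\le\liminf\dim F_k$, and so the invariant sets $U_j$ are open.

If moreover $F_k,F\in P_j$, then $\dim E\le\dim F$, which forces $E=F$. Hence $F_k\to F$, and it remains to show that $x_k\to x$. Choose $w_k\in F_k^*$ with $x_k-w_k\to x$. Applying $p_{F_k}$, we may assume that $w_k\in F_k^\circledast$. If $w_k\not\to0$, then along a subsequence $\|w_k\|\ge\varepsilon>0$ and $\varepsilon w_k/\|w_k\|\to w\in F^\circledast\setminus0$. But then
\[
x+w=\lim\bigl(x_k-(1-\varepsilon/\|w_k\|)\,w_k\bigr)\in x-F^*,
\]
so $w\in F^\circledast\cap(-F^*)=\Sp F\cap F^\perp=0$. This is a contradiction.
\end{proof}

\begin{rem}\label{sharp}
The inclusion $x-F^*\in Z$ holds for every cone and is due to Nica \cite{Ni}, as is the use of support functions. Our proof of it is essentially that of \cite{Ni,AJ1}. Lemma \ref{split} is a version for cones of Papadopoulou's criterion \cite{Pa} for a convex body to be \emph{stable}, that is, to have an open midpoint map. See \cite{Ve,OB} for the origins of this notion, and \cite{ReS} for the compactness of spaces of faces. We have not seen stability applied to Wiener--Hopf operators before.

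As observed in \cite{AJ1}, compactness of $P$ is necessary for (i): if faces $F_k$ converge to a cone $F$, then $-F^*\in Z$, so $F$ is a face by (i) and \eqref{support}. The two conditions are therefore equivalent. For $n=3$ they always hold, since the extreme points of a planar convex body form a closed set. On the other hand, if such an $\Omega^*$ has infinitely many two-dimensional faces, then these accumulate at a ray, and $P_1$ is not compact.
\end{rem}

\subsection{The Composition Series}\label{series}

Fix $j$ and put $m=n_{d-j}$. By Theorem \ref{limits} (ii) and the Gram--Schmidt process, $P_j$ is covered by open sets $V$ over which $\Sp F$ and $F^\perp$ have continuous orthonormal frames. Such frames identify $\Sp F$ with $\R^m$ and $F^\perp$ with $\R^{n-m}$. Thus $\Sigma_j$ is a vector bundle, and the spaces $L^2(\Sp F)$ form a locally trivial field $\Hb_j$ over $\Sigma_j$. The algebra $\K(\Hb_j)$ consists of the families of compact operators which are norm continuous in these frames and vanish at infinity.

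For $(F,y)\in\Sigma_j$, define a representation $\pi^{F,y}$ of $B$ on $L^2(\Sp F)$ by the covariant pair
\[
\pi^{F,y}(\phi)h(u)=\phi(u-F^*)h(u),\qquad \pi^{F,y}(\lambda_x)h(u)=e^{-2\pi i(y:x)}h(u-p_Fx).
\]
Let $\pi_j=(\pi^{F,y})_{(F,y)\in\Sigma_j}$, and let $J_j$ be the ideal $C_0(U_j)\rtimes X$ of $B$. Then $J_0=0$ and $J_{d+1}=B$.

\begin{prop}\label{fourier}
The map $\pi_j$ sends $J_{j+1}$ onto $\K(\Hb_j)$, and $J_{j+1}\cap\ker\pi_j=J_j$.
\end{prop}

\begin{proof}
Clearly $\pi_j(J_j)=0$. By (C1), $\pi_j$ therefore descends to $J_{j+1}/J_j=C_0(Z_j)\rtimes X$. The Fourier transform along $F^\perp$ turns $\rho_{-F^*}$ into $\int_{F^\perp}^\oplus\pi^{F,y}\,dy$. The points $-F^*$ meet every orbit in $Z_j$, so $\pi_j$ is injective on the quotient by (C2).

For $a\in C_c(Z_j\times X)$, the operator $\pi^{F,y}\bigl(\int a(\cdot,x)\lambda_x\,dx\bigr)$ has the integral kernel
\[
(u,v)\longmapsto\int_{F^\perp}b(F,u,v,z)\,e^{-2\pi i(y:z)}\,dz,\qquad b(F,u,v,z)=a(u-F^*,u-v+z).
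\]
By a partition of unity on $P_j$, it suffices to consider functions $a$ supported over one of the sets $V$. By Theorem \ref{limits} (ii), $b$ then runs through all of $C_c(V\times\R^m\times\R^m\times\R^{n-m})$.

Each such $b$ is a uniform limit, with supports in a fixed compact set, of sums of products $\chi(F)\alpha(u)\overline{\beta(v)}\gamma(z)$. The corresponding operators converge in Hilbert--Schmidt norm, uniformly in $(F,y)$. A product gives the family
\[
(F,y)\longmapsto\chi(F)\,\hat\gamma(y)\,|\alpha\rangle\langle\beta|,
\]
and these families form a total subset of $C_0\bigl(V\times\R^{n-m},\K(L^2(\R^m))\bigr)$. Hence the image of $J_{j+1}$ is a dense subalgebra of $\K(\Hb_j)$. It is also closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The symbols.} The projection $\pi^{F,y}(q)$ is multiplication by $q(u-F^*)=1_{F^\circledast}(u)$. If $F_k\to F$ in $P_j$, then in a local frame these functions converge almost everywhere, by Lemma \ref{indicator}. So $q_j=\pi_j(q)$ is a strongly continuous family of projections, and $\E_j=q_j\Hb_j$ is a continuous field with fibres $L^2(F^\circledast)$. Restricting $\pi^{F,y}$ to $\W=[qBq]$ gives a representation $L^{F,y}$ on $L^2(F^\circledast)$. Its value at $W_f=q\lambda(f)q$ is \eqref{symbol}.

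\emph{The subquotients.} Define $I_j=[qJ_jq]$, so that $I_0=0$ and $I_{d+1}=\W$. By Proposition \ref{fourier},
\[
\sigma_j(I_j)=0\quad\text{and}\quad\sigma_j(I_{j+1})\text{ is dense in }q_j\K(\Hb_j)q_j=\K(\E_j).
\]
Let $T\in I_{j+1}$ with $\sigma_j(T)=0$. Since $J_{j+1}=[BJ_{j+1}B]$ and $BqB\subset B$, we have $BTB\subset J_{j+1}\cap\ker\pi_j=J_j$. Therefore
\[
T\in[\W T\W]\subset[qBTBq]\subset I_j .
\]
Thus $I_j=I_{j+1}\cap\ker\sigma_j$, and by descending induction, $I_j$ is the ideal $\bigcap_{i\ge j}\ker\sigma_i$. In particular, $I_{j+1}$ is a C$^*$-algebra, so its image is closed and $I_{j+1}/I_j\cong\K(\E_j)$. The $*$-algebra $\sigma_j(\W)$ multiplies $\K(\E_j)$ into itself, so it lies in $\Lb(\E_j)$.

\emph{Triviality of the fields.} We have $\E_d=C_0(X)$. Let $j<d$. The radial functions in $L^2(\Sp F)$ form an infinite-dimensional Hilbert space $H$, which does not depend on $F$ or on the frame. For $h\in H$, we have $\|1_{F^\circledast}h\|^2=\omega(F)\|h\|^2$, where $\omega(F)$ is the normalised solid angle of $F^\circledast$ in $\Sp F$. The function $\omega$ is continuous because $q_j$ is, and positive because $F$ contains no line.

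The isometries $h\mapsto\omega(F)^{-1/2}1_{F^\circledast}h$ and their adjoints are strongly continuous in $(F,y)$. Hence $\E_j\cong\E'\oplus C_0(\Sigma_j,H)$ for a separable Hilbert module $\E'$. Kasparov's stabilisation theorem \cite{Ka}, which for continuous fields goes back to \cite{DD}, says that $\E'\oplus C_0(\Sigma_j,H)\cong C_0(\Sigma_j,H)$ for every countably generated $\E'$. So $\K(\E_j)\cong C_0(\Sigma_j)\otimes\K$.

Finally, the spectrum of $\W$ is the disjoint union of the spectra $\Sigma_j$ of its subquotients.
\end{proof}

\subsection{The Spectrum and the Minimal Length}\label{supplement}

This section is not needed for Theorem \ref{index}. We use a theorem of Williams \cite[Th.~8.39]{Wi}. To $(A,\chi)\in Z\times\hat X$, assign the kernel of the representation of $B$ induced from evaluation at $A$ and the restriction of $\chi$ to the stabiliser of $A$. The theorem says that this is a continuous open surjection onto $\operatorname{Prim}B$.

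\begin{prop}\label{spectrum}
\begin{enumerate}
\item[\rm(i)] The spectrum $\Sigma$ of $\W$ has the quotient topology for the map $Z\times X\to\Sigma$, $(x-F^*,y)\mapsto(F,y-p_Fy)$.
\item[\rm(ii)] Let all $P_j$ be compact. The least length of a solving series of $\W$ is the largest $\ell$ for which there is a chain $F_0\subsetneq\dots\subsetneq F_\ell$ in $P$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Proposition \ref{fourier}, the $\pi^{F,y}$ identify $\Sigma$ with $\hat B=\operatorname{Prim}B$. They are the representations induced from the stabilisers $F^\perp$, so Williams's theorem gives the assertion for $\hat B$. Let $T\in\W$ and $b\in B$. Since $\pi^{F,y}$ is irreducible and $\pi^{F,y}(q)\ne0$,
\[
L^{F,y}(T)\ne0\iff\pi^{F,y}(BTB)\ne0,\qquad \pi^{F,y}(b)\ne0\iff L^{F,y}(qBbBq)\ne0 .
\]
Hence $\W$ and $B$ define the same open subsets of $\Sigma$.

(ii) If $F\subsetneq G$ are faces, then $-F^*$ lies in the orbit closure of $-G^*$. By (i), $(F,0)$ lies in the closure of $(G,0)$, so no Hausdorff subspace of $\Sigma$ contains both. A solving series of length $l$ partitions $\Sigma$ into $l+1$ Hausdorff subspaces. Hence $l\ge\ell$.

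Conversely, let $c(F)$ be the largest number of strict inclusions in a chain from $F$ up to $\Omega^*$. Then $0\le c\le\ell$, and $c(F)=\ell$ only for $F=0$. Dimension is now locally constant on $P$, so limits of strict chains are strict chains. Hence $-c$ is lower semicontinuous, and it increases strictly under inclusion. These are the properties of dimension which made the $U_j$ open and forced $F_k\to F$ in Theorem \ref{limits} (ii). Moreover, each level set of $c$ is a finite union of relatively open and closed pieces of constant dimension. So that proof and Section \ref{series} apply with the level sets of $c$ in place of the $P_j$. They give a solving series of length $\ell$.
\end{proof}

\begin{rem}
The arXiv version of \cite[\S2.3]{AJ1} asserts that the length is exactly $d$. Read as minimality, this holds if and only if some chain of faces meets every $P_j$, as it does for polyhedral and for irreducible symmetric cones. For the product of the three-dimensional Lorentz cone with a half-line, $d=4$ and $\ell=3$.

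The same section describes the topology of $\Sigma$ by the sets $U\cup\bigcup_{i<j}\Sigma_i$, with $U$ open in $\Sigma_j$. These sets are open by Theorem \ref{main}, but for $d\ge2$ there are others. Take $f\ne0$ with $\hat f$ compactly supported. The open set $\{L^{F,y}(W_f)\ne0\}$ meets $\Sigma_d$. It does not contain $\Sigma_{d-1}$, since $y$ is bounded on it.
\end{rem}

\section{The Index Maps}

\subsection{Fredholm Families}

Let $\E$ be a continuous field of non-zero Hilbert spaces over a locally compact space $M$. A \emph{Fredholm family} is an operator $T\in\Lb(\E)$ which is invertible modulo $\K(\E)$. Its fibres are Fredholm operators, and they are invertible outside a compact subset of $M$.

We recall the Atiyah--J\"anich index \cite[Appendix]{At}, in a form suited to a non-compact base. Let $M^+=M\cup\{\infty\}$ and $R=C(M^+)$. Regard $\E$ as a Hilbert $R$-module with zero fibre at $\infty$; this changes neither $\Lb(\E)$ nor $\K(\E)$. Choose $r\ge1$ sections of $\E$, that is, a map $s:R^r\to\E$, such that
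\[
D=(T,s):\E\oplus R^r\to\E
\]
has an adjointable right inverse. The kernels of the fibres of $D$ form a vector bundle over $M^+$, with fibre $\mathbb C^r$ at $\infty$, and
\[
\Index_MT=[\ker D]-[M^+\times\mathbb C^r]\in K^0_c(M)\subset K^0(M^+).
\]
The following lemma is standard; compare \cite{Mi}. We include its proof.

\begin{lem}\label{boundary}
This index is well defined. It is the image of $[T]$ under the connecting map
\[
\partial:K_1\bigl(\Lb(\E)/\K(\E)\bigr)\to K_0(\K(\E))\cong K^0_c(M).
\]
\end{lem}

\begin{proof}
Choose $S$ with $1-TS$ compact. Approximating by operators of finite rank, we find $s,t:R^r\to\E$ with $\|1-TS-st^*\|<1$. Then $TS+st^*$ is invertible, so $(T,s)$ has a right inverse.

For any admissible $s$, the operator $DD^*$ is invertible. Regard $v=(DD^*)^{-1/2}D$ as a partial isometry on $\mathcal F=\E\oplus R^r$. Then $1-v^*v$ projects onto $\ker D$, and $1-vv^*$ projects onto $R^r$. The latter projection is compact, since $R$ is unital. Hence $\Lb(\mathcal F)/\K(\mathcal F)=\Lb(\E)/\K(\E)$. In this quotient, $v$ is the unitary $(TT^*)^{-1/2}T$, which is homotopic to $T$.

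It follows that $1-v^*v$ is a compact projection. Its range $\ker D$ is therefore finitely generated and projective, that is, a vector bundle over $M^+$. For a unitary which lifts to a partial isometry, the connecting map is given by \cite[\S9.2]{RLL}
\[
\partial[T]=[1-v^*v]-[1-vv^*]\quad\text{in }K_0(\K(\mathcal F)).
\]
The Morita isomorphism $K_0(\K(\mathcal F))\cong K^0(M^+)$ sends a compact projection to its range, and it extends $K_0(\K(\E))\cong K_c^0(M)$. So $\partial[T]=\Index_MT$. In particular, the index does not depend on $s$.
\end{proof}

\subsection{The Index Formula}

\begin{proof}[Proof of Theorem \ref{index}]
By Theorem \ref{main}, $\sigma_{j-1}$ induces a morphism of extensions
\[
\begin{array}{ccccccccc}
0&\to&I_j/I_{j-1}&\to&I_{j+1}/I_{j-1}&\to&I_{j+1}/I_j&\to&0\\
&&\big\downarrow{\scriptstyle\cong}&&\big\downarrow&&\big\downarrow&&\\
0&\to&\K(\E_{j-1})&\to&\Lb(\E_{j-1})&\to&\Lb(\E_{j-1})/\K(\E_{j-1})&\to&0.
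\end{array}
\]
The map $\sigma_{j-1}$ is defined on all of $\W$ and sends $I_j$ into $\K(\E_{j-1})$. So if $a$ is invertible modulo $M_N(I_j)$, then $\sigma_{j-1}(a)$ is a Fredholm family.

Every class in $K_c^1(\Sigma_j)\cong K_1(I_{j+1}/I_j)$ is represented by an invertible element of $1+M_N(I_{j+1}/I_j)$, for some $N$. Let $a\in1+M_N(I_{j+1})$ be any lift of such an element. Naturality of connecting maps and Lemma \ref{boundary} give
\[
\partial_j[\sigma_j(a)]=\partial[\sigma_{j-1}(a)]=\Index_{\Sigma_{j-1}}\sigma_{j-1}(a).\qedhere
\]
\end{proof}

\begin{rem}
This last appeal to naturality is the same as in \cite{AJ1}, where the lift $a$ is obtained from a completely positive section of $\sigma_j$. There, the Fredholm property and the behaviour at infinity are established separately, by restriction to faces. Here both follow from the equality $\sigma_{j-1}(I_j)=\K(\E_{j-1})$.
\end{rem}

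\begin{thebibliography}{99}
\bibitem{AJ1} A.~Alldridge and T.~R.~Johansen, Spectrum and analytical indices of the C$^*$-algebra of Wiener--Hopf operators, \emph{J. Funct. Anal.} 249 (2007), 425--453; arXiv:math/0611196.
\bibitem{AJ2} A.~Alldridge and T.~R.~Johansen, An index theorem for Wiener--Hopf operators, \emph{Adv. Math.} 218 (2008), 163--201.
\bibitem{At} M.~F.~Atiyah, \emph{K-Theory}, Benjamin, 1967.
\bibitem{DD} J.~Dixmier and A.~Douady, Champs continus d'espaces hilbertiens et de C$^*$-alg\`ebres, \emph{Bull. Soc. Math. France} 91 (1963), 227--284.
\bibitem{Dy1} A.~Dynin, Inversion problem for singular integral operators: C$^*$-approach, \emph{Proc. Nat. Acad. Sci. USA} 75 (1978), 4668--4670.
\bibitem{Dy2} A.~Dynin, Multivariable Wiener--Hopf operators I. Representations, \emph{Integral Equations Operator Theory} 9 (1986), 537--556.
\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) 14 (1960), 217--287.
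\bibitem{HN} J.~Hilgert and K.-H.~Neeb, Wiener--Hopf operators on ordered homogeneous spaces I, \emph{J. Funct. Anal.} 132 (1995), 86--118.
\bibitem{Ka} G.~G.~Kasparov, Hilbert C$^*$-modules: theorems of Stinespring and Voiculescu, \emph{J. Operator Theory} 4 (1980), 133--150.
\bibitem{Mi} J.~A.~Mingo, K-theory and multipliers of stable C$^*$-algebras, \emph{Trans. Amer. Math. Soc.} 299 (1987), 397--411.
\bibitem{MR} P.~S.~Muhly and J.~N.~Renault, C$^*$-algebras of multivariable Wiener--Hopf operators, \emph{Trans. Amer. Math. Soc.} 274 (1982), 1--44.
\bibitem{Ni} A.~Nica, Some remarks on the groupoid approach to Wiener--Hopf operators, \emph{J. Operator Theory} 18 (1987), 163--198.
\bibitem{OB} R.~C.~O'Brien, On the openness of the barycentre map, \emph{Math. Ann.} 223 (1976), 207--212.
\bibitem{Pa} S.~Papadopoulou, On the geometry of stable compact convex sets, \emph{Math. Ann.} 229 (1977), 193--200.
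\bibitem{ReS} H.~B.~Reiter and N.~M.~Stavrakas, On the compactness of the hyperspace of faces, \emph{Pacific J. Math.} 73 (1977), 193--196.
\bibitem{RS} J.~Renault and S.~Sundar, Groupoids associated to Ore semigroup actions, \emph{J. Operator Theory} 73 (2015), 491--514.
\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RW} R.~T.~Rockafellar and R.~J-B~Wets, \emph{Variational Analysis}, Springer, 1998.
\bibitem{RLL} M.~R\o rdam, F.~Larsen and N.~J.~Laustsen, \emph{An Introduction to K-Theory for C$^*$-Algebras}, Cambridge University Press, 2000.
\bibitem{Su} S.~Sundar, On the Wiener--Hopf compactification of a symmetric cone, arXiv:1606.03210.
\bibitem{Up} H.~Upmeier, Toeplitz C$^*$-algebras on bounded symmetric domains, \emph{Ann. of Math.} 119 (1984), 549--576.
\bibitem{Ve} J.~Vesterstr\o m, On open maps, compact convex sets, and operator algebras, \emph{J. London Math. Soc.} (2) 6 (1973), 289--297.
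\bibitem{Wi} D.~P.~Williams, \emph{Crossed Products of C$^*$-Algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.
\end{thebibliography}

\end{document}
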